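# Newton–Raphson Consensus at the Speed of Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo, Zanella, Cenedese, Pillonetto and Schenato proved that Newton–Raphson Consensus (NRC) converges globally for sufficiently small step sizes, under strong hypotheses and at an unspecified rate. We remove most of these hypotheses and bound the rate explicitly. We then show that a trust-region version needs no tuning, converges from every starting point, and is asymptotically as fast as plain averaging on the network. Finally, an accelerated version reaches accuracy $\epsilon$ at the cost of one averaging to that accuracy plus a term independent of $\epsilon$. We prove nearly matching lower bounds.

## 1. Known results and what is new

A network of $N\ge2$ agents minimizes $f=\frac1N\sum_j f_j$ on $\mathbb R^n$. Agent $j$ knows only $f_j$. Let $\rho<1$ be the convergence factor of averaging on the network. Where they exist, $M$ is a Lipschitz constant of the Hessians and $\mu$ is the strong convexity constant of $f$. Let $R$ bound the distance to the minimizer, and put $K=MR/\mu$.

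**Known results.**

- The main theorem of [1] (Theorem 12) gives global exponential convergence of NRC for step sizes $\alpha$ below an unspecified threshold. Its hypotheses exclude even $f_j(x)=x^2+\cos x$. The recommended step is $\alpha\ll1-\rho$, and the rate $\rho$ is proved only for quadratic costs. For asynchronous lossy networks, [2] proves local convergence with small steps.
- Liu, Zhang, So and Ling [3] use two separately tuned stages. The second has local rate $\rho^{m/2}$ per iteration with $m$ consensus steps. Network-GIANT has a global linear rate under a step-size bound that depends on the costs and the network [4].
- Hu, Xie, Yuan and Zhang [5] avoid step-size tuning. They assume bounded iterates and a known bound on $M$, and use a growing number of rounds per iteration.
- The best global communication bounds that I know for general Lipschitz Hessians are due to Agafonov et al. [6]. Apart from a network factor, they are $O((MR^3/\epsilon)^{1/2}\log\frac1\epsilon)$ for convex costs and $O(K^{1/3}\log^2\frac1\epsilon)$ for strongly convex costs. Each $f_j$ must be convex with Lipschitz gradient, and $R$ bounds a sublevel set or the whole trajectory.
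- Without a network, the optimal exponent is $2/7$ [7, 8, 9, 10]. Inexact Hessians are treated in [11].

**New results.** The upper bounds below allow nonconvex $f_j$ and do not need Lipschitz gradients.

1. For NRC itself, Theorem 1 removes $C^3$ smoothness, the upper Hessian bound and all three global Lipschitz conditions of [1]. It proves the rate $\max(1-\alpha,\rho)$.
2. With a trust region, Theorem 2 gives global convergence at rate $\rho$, compared with $\sqrt\rho$ per consensus step in [3]. It uses one round per iteration and no knowledge of the constants of the costs or the network.
3. Theorem 3 improves the exponents $1/2$ and $1/3$ of [6] to $2/7$. It also replaces the factor $\log^2\frac1\epsilon$ by the additive term $\ln(R/\epsilon)/\ln(1/\rho)$.
4. Theorem 4 shows that the exponent $2/7$ and the constant $1$ in front of this additive term are optimal.

**Borrowed ideas.** Averaged Taylor models have second-order errors, as in incremental Newton methods [12]. The eigenvalue shift below also appears in [5]. The accelerated scheme builds on Monteiro–Svaiter acceleration [7], momentum damping [8] and ball steps [13]. One lower bound splits a chain function like that of [10] between agents, as in [14, 15].

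## 2. Setting and statements

All $f_j$ are $C^2$. Norms are Euclidean or operator norms. Put $h_j=\nabla^2f_j$ and $g_j(x)=h_j(x)x-\nabla f_j(x)$. The linearization of $\nabla f_j$ at $x$ is
$$\ell_j[x](u)=\nabla f_j(x)+h_j(x)(u-x)=h_j(x)u-g_j(x).$$

Agent $i$ holds a point $x_i(t)$ and an affine map $m_i^t(u)=z_i(t)u-y_i(t)$. Write $\ell_j^t=\ell_j[x_j(t)]$ and $e_t=\max_i\|x_i(t)-x^*\|$, where $x^*$ is the minimizer. NRC is the iteration
$$m_i^{t+1}=\sum_jP_{ij}(t)\big(m_j^t+\ell_j^t-\ell_j^{t-1}\big),\tag{1}$$
$$x_i(t+1)=(1-\alpha)x_i(t)+\alpha\,[z_i(t)]_c^{-1}y_i(t).\tag{2}$$
Here $[z]_c=z$ if $z\succeq\frac c2I$, and $[z]_c=\frac c2I$ otherwise.

We allow (1) to be replaced by any *tracker*. This is a protocol whose output for $t\ge1$ is
$$m_i^t=\sum_{s=0}^{t-1}\sum_jW_{ij}(t,s)\big(\ell_j^s-\ell_j^{s-1}\big),$$
where, for some $C\ge1$ and $0<\rho<1$,
$$\sum_j\Big|W_{ij}(t,s)-\frac1N\Big|\le C\rho^{t-s}.\tag{W}$$
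The $\ell_j^{-1}$ are zero by default. They may be any affine maps with symmetric linear parts and zero sum, which covers the nonzero initial registers of [1, Theorem 12]. Put
$$\Lambda=\frac{C}{\rho^2(1-\rho)},\qquad \tau=\Big\lceil\frac{\ln 2C}{\ln(1/\rho)}\Big\rceil .$$

There are three standard examples.

- For (1), $W(t,s)=P(t-1)\cdots P(s)$. Suppose the $P(t)$ are doubly stochastic and $\|P(t)-\frac1N\mathbf 1\mathbf 1^T\|\le\rho$. Then (W) holds with $C=\sqrt N$, and $\tau=O(\log N/(1-\rho))$. This includes the setting of [1].
- On uniformly strongly connected directed graphs, products $\Phi(t,s)$ of push-sum matrices satisfy $|\Phi_{ij}(t,s)-\phi_i(t)|=O(\rho^{t-s})$ for some $\phi_i(t)$ and $\rho<1$. Also, $\sum_l\Phi_{il}(t,0)$ is bounded away from zero [16]. Hence $W_{ij}(t,s)=\Phi_{ij}(t,s)/\sum_l\Phi_{il}(t,0)$ satisfies (W).
- For a fixed symmetric $P$ with factor $\rho_0$, the second-order tracker of [1, Algorithm 2] is a linear filter of the increments that preserves their mean. At an eigenvalue $\lambda\neq1$ its poles are the roots of $X^2-\varphi\lambda X+\varphi-1$, where $\varphi=2/(1+\sqrt{1-\rho_0^2})$. These have modulus $\rho_0/(1+\sqrt{1-\rho_0^2})$, so (W) holds for every larger $\rho$.

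**Theorem 1 (the original iteration).** *Suppose that $\frac1N\sum_jh_j(x_j)\succeq cI$ for all $x_1,\dots,x_N$, where $c>0$, and that every $g_j$ is bounded. For any tracker there is $\bar\alpha>0$ such that, for all $\alpha\in(0,\bar\alpha)$ and all initial states, iteration (2) satisfies*
$$\limsup_{t\to\infty} e_t^{1/t}\le\max(1-\alpha,\rho).$$

Assumption 5 of [1] implies these hypotheses. It contains the first. It also bounds the means of $h_j(x_j)$ and of $g_j(x_j)-h_j(x_j)x^*$ over all $x_1,\dots,x_N$. Varying one $x_j$ then shows that $g_j$ is bounded.

### Trust-region NRC

We now allow the objective $F=f+\psi$, where $\psi$ is proper, closed, convex and known to all agents. The problem of [1] is $\psi=0$.

Let $S(t)$ be row-stochastic matrices compatible with the network. Assume that $S(t-1)\cdots S(s)$ shrinks the diameter of any $N$ points by a factor $O(\rho_1^{t-s})$, for some $\rho_1<1$. For (1), take $S(t)=P(t)$.

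Put $\delta_t=(t+1)^{-1/2}$. Each agent picks any $c_i>0$ and replaces (2) by
$$\hat x_i(t)=\sum_jS_{ij}(t)x_j(t),\qquad x_i(t+1)\in\operatorname*{argmin}_{\|u-\hat x_i(t)\|\le c_i\delta_t}\ Q_i^t(u)+\psi(u),\tag{3}$$
where
$$Q_i^t(u)=\tfrac12u^Tz_i(t)u-y_i(t)^Tu+\tfrac12\nu_i(t)\|u-\hat x_i(t)\|^2,\qquad \nu_i(t)=\max\{0,-\lambda_{\min}(z_i(t))\}.$$
The subproblem is convex. Each message contains one more vector than in NRC.

**Theorem 2 (no tuning).** *Let $f$ be convex, and let $F$ have a minimizer $x^*$ with $\nabla^2f(x^*)\succ0$. Let every $h_j$ be uniformly continuous on $\operatorname{dom}\psi$. For any tracker, any $c_i>0$ and any $x_i(0)\in\operatorname{dom}\psi$, iteration (3) satisfies*
$$\limsup_{t\to\infty} e_t^{1/t}\le\rho .$$
*If the $h_j$ are Lipschitz near $x^*$, then $e_t=O(\rho^t)$.*

These hypotheses also follow from those of [1]. Uniform continuity is automatic when $\operatorname{dom}\psi$ is bounded.

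### Complexity

In Theorems 3 and 4, $\psi=0$, $f$ is convex, and each $h_j$ is $M$-Lipschitz. The agents start at a common point $x_0$ with $\|x_0-x^*\|\le R$. The $P(t)$ are nonnegative and doubly stochastic, and their products satisfy (W). Put
$$B=2+\max_j\Big(\frac{\|\nabla f_j(x_0)\|}{MR^2}+\frac{\|h_j(x_0)\|}{MR}\Big).$$

**Theorem 3 (acceleration).** *Suppose the agents know $M,R,B,C,\rho$, and in (b) also $\mu$. The method of Section 6 sends $O(n^2)$ numbers per link per round and has the following guarantees, with absolute implied constants.*

*(a) If $\Theta=MR^3/\epsilon\ge2$, every agent reaches $f(x_i)-f(x^*)\le\epsilon$ in $O\big(\tau(\Theta^{2/7}\log\Theta+\log B)\big)$ rounds.*

*(b) If $f$ is $\mu$-strongly convex, $K\ge2$ and $0<\epsilon\le R$, every agent reaches $\|x_i-x^*\|\le\epsilon$ in at most*
$$\frac{\ln(R/\epsilon)}{\ln(1/\rho)}+O\Big(\tau\big(K^{2/7}\log K+\log(B\Lambda)\big)\Big)$$
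*rounds.*

For the lower bounds, agent $i$ hears agent $j$ in round $t$ only if $P_{ij}(t)>0$. Message sizes and local computation are unlimited.

A method started at $0$ is *zero-respecting* if each agent queries derivatives at, and outputs, only points supported on coordinates it knows. Initially it knows none. Agent $i$ learns coordinate $l$ in one of two ways:

- it hears an agent who knows $l$;
- one of its queries has $\partial_lf_i\neq0$, or $\partial_l\partial_{l'}f_i\ne0$ for some $l'\ne l$.

**Theorem 4 (lower bounds).** *Let $b\ge1$ be an integer, $C=4$ and $\rho=2^{-1/b}$, so that $\tau=3b$. Fix $M,R,\mu$ with $K\ge2$. In the worst case over networks and costs as in Theorem 3(b) with $B\le4$, reaching $\max_i\|x_i-x^*\|\le\epsilon$ takes at least*

*(a) $\dfrac{\ln(R/\epsilon)}{\ln(1/\rho)}-\dfrac\tau3$ rounds for every deterministic method, if $\epsilon<R/2$;*

*(b) $\dfrac\tau3\big(\lfloor(K/544)^{2/7}\rfloor-1\big)$ rounds for every zero-respecting method, if $\epsilon\le R/3$.*

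## 3. Tracking and local convergence

Let $\bar\ell^t$ be the mean of the $\ell_j^t$. Telescoping gives
$$m_i^t-\bar\ell^{t-1}=\sum_{s<t}\sum_j\Big(W_{ij}(t,s)-\frac1N\Big)\big(\ell_j^s-\ell_j^{s-1}\big).\tag{4}$$
Let $G(u)=\max_j\|(\ell_j^0-\ell_j^{-1})(u)\|$, and let $H$ be the largest norm of the linear part of $\ell_j^0-\ell_j^{-1}$. Put
$$\beta_s(u)=\max_j\|\ell_j^s(u)-\nabla f_j(u)\|,\qquad \kappa_s(u)=\max_j\|h_j(x_j(s))-h_j(u)\|.$$

**Lemma 1.** *For all $u$ and all $t\ge1$,*
$$\|m_i^t(u)-\nabla f(u)\|\le C\rho^tG(u)+2C\sum_{s<t}\rho^{t-1-s}\beta_s(u),$$
$$\|z_i(t)-\nabla^2f(u)\|\le C\rho^tH+2C\sum_{s<t}\rho^{t-1-s}\kappa_s(u).$$

*Proof.* Evaluate (4) at $u$. The term $s=0$ has norm at most $C\rho^tG(u)$. A term $s\ge1$ has norm at most $C\rho^{t-s}(\beta_s(u)+\beta_{s-1}(u))$. Also $\|\bar\ell^{t-1}(u)-\nabla f(u)\|\le\beta_{t-1}(u)$. Collecting coefficients gives the first bound. The same argument for linear parts gives the second. ∎

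The quantity $\beta_s(u)$ is a Taylor remainder, so it has smaller order than $\max_j\|x_j(s)-u\|$. To first order, moving the points does not disturb the tracker. This is why no separation of time scales is needed near the solution.

When $z_i(t)\succ0$, let $w_i(t)$ minimize $\frac12u^Tz_i(t)u-y_i(t)^Tu+\psi(u)$. For $\psi=0$ this is $z_i(t)^{-1}y_i(t)$. We have $-m_i^t(w_i(t))\in\partial\psi(w_i(t))$ and $-\nabla f(x^*)\in\partial\psi(x^*)$. Monotonicity of $\partial\psi$ therefore gives
$$z_i(t)\succeq\tfrac\mu2I\quad\Longrightarrow\quad\|w_i(t)-x^*\|\le\tfrac2\mu\|m_i^t(x^*)-\nabla f(x^*)\|.\tag{5}$$

**Lemma 2.** *Let $\nabla^2f(x^*)\succeq\mu I$ with $\mu>0$. There is $r_0>0$, independent of $\alpha\in(0,1]$ and of the initial state, with the following property. Suppose that $\limsup e_t<r_0$ and that $x_i(t+1)=(1-\alpha)x_i(t)+\alpha w_i(t)$ for all large $t$. Then*
$$\limsup e_t^{1/t}\le\max(1-\alpha,\rho).$$
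*If also $\alpha=1$ and the $h_j$ are Lipschitz near $x^*$, then $e_t=O(\rho^t)$.*

*Proof.* Let $\omega_*(d)=\max_j\max_{\|x-x^*\|\le d}\|h_j(x)-h_j(x^*)\|$. Then $\kappa_s(x^*)\le\omega_*(e_s)$ and $\beta_s(x^*)\le2\omega_*(e_s)e_s$. Choose $r_0$ with $\omega_*(r_0)\le\mu/(16\Lambda)$.

By Lemma 1, $\limsup\|z_i(t)-\nabla^2f(x^*)\|\le\mu/8$. So (5) applies for large $t$, and
$$e_{t+1}\le(1-\alpha)e_t+\frac{2\alpha C}{\mu}\Big(\rho^tG(x^*)+4\sum_{s<t}\rho^{t-1-s}\omega_*(e_s)e_s\Big).\tag{6}$$
Taking upper limits gives $\limsup e_t\le(1-\alpha/2)\limsup e_t$. Hence $e_t\to0$.

Fix $q$ with $\max(1-\alpha,\rho)<q<1$, and let $E_t=\max_{s\le t}e_s/q^s$. Since $\sum_{s<t}(\rho/q)^{t-1-s}\omega_*(e_s)\to0$, (6) gives
$$e_{t+1}/q^{t+1}\le\big((1-\alpha)/q+o(1)\big)E_t+O(1).$$
Thus $E_t$ is bounded, which proves the first claim.

For the second claim, take $q<\sqrt\rho$. Then $\omega_*(e_s)e_s=O(q^{2s})$, so the right side of (6) is $O(\rho^t)$. ∎

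We also need a quantitative version.

**Lemma 3.** *Let $\psi=0$ and $\nabla^2f(x^*)\succeq\mu I$, and let the $h_j$ be $M$-Lipschitz. Put $r=\mu/(8M\Lambda)$ and suppose $e_0\le r$. Choose an integer $t_0\ge1$ with*
$$C\rho^{t_0-1}\max\{H,G(x^*)/r\}\le\mu/4.$$
*Keep $x_i(t)=x_i(0)$ for $t\le t_0$, and set $x_i(t+1)=w_i(t)$ for $t\ge t_0$. Then $e_t\le r\rho^{(t-t_0)_+}$ for all $t$.*

*Proof.* Suppose the bound holds up to some time $t\ge t_0$. Lemma 1 gives
$$\|z_i(t)-\nabla^2f(x^*)\|\le\mu/4+2\Lambda Mr=\mu/2.$$
Since $\beta_s(x^*)\le Me_s^2/2$, it also gives
$$\|m_i^t(x^*)\|\le C\rho^tG(x^*)+CMr^2\rho^{t-1-t_0}\sum_{s<t}\rho^{|s-t_0|}\le\rho^{t+1-t_0}\Big(\frac{\mu r}4+2\Lambda Mr^2\Big).$$
The last bracket equals $\mu r/2$. Now (5) completes the induction. ∎

## 4. Proof of Theorem 1

Let $\|g_j\|\le\Gamma$ and $\alpha\le1$. By (4) at $u=0$, $\limsup\|y_i(t)\|\le\Gamma(1+2\Lambda)$. Hence $[z_i(t)]_c^{-1}y_i(t)$ and $x_i(t)$ eventually lie in the ball of radius $1+2\Gamma(1+2\Lambda)/c$ about $0$. This ball depends on neither $\alpha$ nor the initial state. On it, $\nabla f_j$, $h_j$ and $g_j$ are bounded and uniformly continuous.

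Write $u_t\approx v_t$ if $\limsup_t\|u_t-v_t\|$ tends to zero as $\alpha\to0$, uniformly in the initial state.

We have $x_i(t+1)\approx x_i(t)$. So (4) and (W) give
$$z_i(t)\approx\bar h_t:=\frac1N\sum_jh_j(x_j(t)),\qquad y_i(t)\approx\bar g_t:=\frac1N\sum_jg_j(x_j(t)).$$
Since $\bar h_t\succeq cI$, for small $\alpha$ the operator $[\cdot]_c$ is eventually inactive. Moreover $w_i(t)\approx\bar w_t:=\bar h_t^{-1}\bar g_t$.

A recursion $d_{t+1}=(1-\alpha)d_t+\alpha r_t$ implies $\limsup\|d_t\|\le\limsup\|r_t\|$. Applied to $x_i(t)-x_j(t)$, this gives $x_i(t)\approx x_j(t)$.

Next let $d_t=\frac1N\sum_j\nabla f_j(x_j(t))$. Taylor's formula and the definition of $g_j$ give
$$\frac{d_{t+1}-d_t}{\alpha}\approx\frac1N\sum_jh_j(x_j(t))\big(\bar w_t-x_j(t)\big)=-d_t .$$
The same recursion bound gives $d_t\approx0$. Therefore $\nabla f(x_i(t))\approx0$.

Since $f$ is $c$-strongly convex, $x_i(t)\approx x^*$. So for small $\alpha$ we have $\limsup e_t<r_0$ from every initial state. Lemma 2 with $\mu=c$ finishes the proof. ∎

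## 5. Proof of Theorem 2

Let $D_i(t)$ be the intersection of $\operatorname{dom}\psi$ with the ball in (3). It is convex and contains $\hat x_i(t)$. Implied constants may depend on the initial state, but not on $s$ or $t$.

**Step 1: the models are accurate to $o(\delta_t)$.** For $s\le t$ we have $\delta_s\le(1+t-s)\delta_t$. Each iteration averages the points with $S(t)$ and then moves them by $O(\delta_t)$. Their diameter at time $t$ is therefore
$$O\Big(\rho_1^t+\sum_{s<t}\rho_1^{t-1-s}\delta_s\Big)=O(\delta_t).$$
Consequently, for $u\in D_i(t)$ and $s\le t$,
$$\|u-x_j(s)\|=O(\delta_s+\dots+\delta_t)=O\big((1+t-s)^2\delta_t\big).$$
In particular $G(u)=O(t^2)$.

Let $\omega$ be the least common modulus of continuity of the $h_j$ on $\operatorname{dom}\psi$. This set is convex, so $\omega(kd)\le k\omega(d)$ for integers $k\ge1$. Hence
$$\kappa_s(u)=O\big((1+t-s)^2\omega(\delta_t)\big),\qquad\beta_s(u)=O\big((1+t-s)^4\omega(\delta_t)\delta_t\big).$$
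Lemma 1 now gives, uniformly for $u\in D_i(t)$,
$$\|z_i(t)-\nabla^2f(u)\|=o(1),\qquad\|m_i^t(u)-\nabla f(u)\|=o(\delta_t).\tag{7}$$
Convexity of $f$ gives $\nu_i(t)=o(1)$. Therefore
$$\eta_t:=\max_i\sup_{u\in D_i(t)}\|\nabla Q_i^t(u)-\nabla f(u)\|=o(\delta_t).$$
Write $x^+=x_i(t+1)$. It minimizes $Q_i^t+\psi$ on $D_i(t)$, where $f-Q_i^t$ is $\eta_t$-Lipschitz. Thus
$$F(x^+)\le F(u)+\eta_t\|x^+-u\|\qquad(u\in D_i(t)).\tag{8}$$

**Step 2: descent.** Choose $\mu_0,r>0$ with $\nabla^2f\succeq2\mu_0I$ within distance $r$ of $x^*$. Put $F^*=F(x^*)$. Convexity of $F$ gives
$$F(u)-F^*\ge\mu_0\|u-x^*\|\min\{\|u-x^*\|,r\}.\tag{9}$$
Let $\Delta_t=\max_iF(x_i(t))-F^*$. By Jensen's inequality, $F(\hat x_i(t))-F^*\le\Delta_t$. Take $t$ so large that $2c_i\delta_t\le r$ for all $i$. There are two cases.

*If $x^*\in D_i(t)$,* then (8) and (9) give
$$\mu_0\|x^+-x^*\|^2\le F(x^+)-F^*\le\eta_t\|x^+-x^*\|.$$
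Hence $F(x^+)-F^*\le\eta_t^2/\mu_0$.

*Otherwise,* $d=\|\hat x_i(t)-x^*\|>c_i\delta_t$. Let $u$ be the point at distance $c_i\delta_t$ from $\hat x_i(t)$ towards $x^*$. Convexity and (9) give
$$F(u)-F^*\le(1-c_i\delta_t/d)\big(F(\hat x_i(t))-F^*\big)\le\Delta_t-\mu_0c_i^2\delta_t^2.$$
The error term in (8) is $o(\delta_t^2)$.

With $\sigma=\frac12\mu_0\min_ic_i^2$, we conclude that for all large $t$,
$$\Delta_{t+1}\le\max\{\eta_t^2/\mu_0,\ \Delta_t-\sigma\delta_t^2\}.\tag{10}$$

**Step 3: the trust region becomes inactive.** Since $\sum\delta_t^2=\infty$ and $\Delta_t\ge0$, the inequality $\Delta_{t+1}\le\eta_t^2/\mu_0$ holds for infinitely many $t$. For large $t$ we have $\eta_t^2/\mu_0<\sigma\delta_{t+1}^2$, so by (10) it passes from $t$ to $t+1$. It therefore holds for all large $t$. By (9), $e_t=o(\delta_t)$.

It follows that eventually
$$\|x_i(t+1)-\hat x_i(t)\|\le e_{t+1}+e_t<c_i\delta_t.$$
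By (7), $z_i(t)\to\nabla^2f(x^*)\succ0$, so eventually $\nu_i(t)=0$. The subproblem is convex and its ball constraint is inactive. Hence $x_i(t+1)=w_i(t)$ for all large $t$. Apply Lemma 2 with $\alpha=1$. ∎

## 6. The accelerated method and proof of Theorem 3

Any two rows of a product of $\tau$ consecutive matrices $P(t)$ are at $\ell_1$-distance at most $2C\rho^\tau\le1$. Their difference is thus at most $\frac12$ times a difference of two probability vectors. Hence $\tau$ rounds of averaging halve the diameter of the agents' values, in any norm, and preserve their mean.

The method runs in stages. A stage has a radius $R$ and a length $T$. It starts from points within $R$ of $x^*$, and each radius is half the previous one. Put
$$\zeta=T^{-5}/100,\qquad L=\tau\lceil\log_2(256/\zeta)\rceil.$$

### 6.1 Queries

Before the first stage, each agent sets $m_j=\ell_j[x_0]$. These maps are averaged for $\tau\lceil\log_24B\rceil$ rounds.

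In a *query* at points $u_1,\dots,u_N$, agent $j$ adds $\ell_j[u_j]-\ell_j[u_j^{\rm old}]$ to $m_j$, where $u_j^{\rm old}$ is its previous query point (initially $x_0$). The maps are then averaged for $L$ rounds.

Suppose that all query points of each stage lie within four times its radius of $x^*$. We verify this inductively in Lemma 4. Measure an affine map $\ell$ with linear part $\ell'$ by
$$|\ell|_R=\frac{\|\ell(x^*)\|}{MR^2}+\frac{\|\ell'\|}{MR}.$$

Initially $|\ell_j[x_0]|_R\le2B$, so the first averaging brings the diameter of the maps to at most $1$. Halving $R$ multiplies the norm by at most $4$. New and old query points lie within $8R$ of $x^*$, so each increment has norm at most $32+32+16=80$.

Inductively, the diameter is at most $4+160$ after the increments are added, and at most $\zeta$ after $L$ rounds. Thus every query ends with
$$\Big|m_i-\frac1N\sum_j\ell_j[u_j]\Big|_R\le\zeta.\tag{11}$$

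### 6.2 One stage

Rescale points by $R$ and costs by $MR^3$, so that $M=R=1$. Define
$$A_k=\frac{k^{7/2}}{400},\qquad a_k=A_k-A_{k-1},\qquad\theta_k=\frac{a_k}{A_k}.$$
In iteration $k$, write
$$A=A_{k-1},\quad A'=A_k,\quad a=a_k,\quad\theta=\theta_k,\quad\lambda=\frac1{A'\theta^2},\quad\delta=2\theta^{3/2}.$$
We have $1/k\le\theta\le\min\{1,3.5/k\}$ and $3.5^{3.5}<100$. Hence, for $k\le T$,
$$\lambda\ge2\delta,\qquad\zeta<\delta\le2\theta\le2.$$

Start with $v_i=x_i$. For $k=1,\dots,T$, do the following.

1. Average the pairs $(x_i,v_i)$ for $L$ rounds. Put $q_i=(1-\theta)x_i+\theta v_i$.
2. Query at the $q_i$, obtaining $m_i(u)=z_iu-y_i$. Let $p_i=q_i+d_i$ minimize
$$\tfrac12u^Tz_iu-y_i^Tu+\tfrac\lambda2\|u-q_i\|^2\quad\text{over }\|u-q_i\|\le\delta.$$
The optimality conditions give $m_i(p_i)=-\lambda_id_i$ with $\lambda_i\ge\lambda$, and $\|d_i\|=\delta$ if $\lambda_i>\lambda$. Put $\gamma_i=\lambda/\lambda_i$.
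3. Query at the $p_i$. Let $\xi_i$ be the value of agent $i$'s new map at $p_i$.
4. Update
$$v_i^+=v_i-\gamma_ia\xi_i,\qquad x_i^+=\frac{(1-\gamma_i)Ax_i+\gamma_iA'p_i}{(1-\gamma_i)A+\gamma_iA'}.$$

The weights $A_k$ are fixed in advance, and the agents need not agree on the damping factors $\gamma_i$. A damped step lowers the potential by enough to keep to the schedule.

**Lemma 4.** *A stage uses $O(\tau T\log2T)$ rounds. In the original units it ends with $f(x_i)-f(x^*)\le400MR^3T^{-7/2}$ for every $i$.*

*Proof.* The number of rounds is $3LT$. Let $f^*=f(x^*)$, and let $\mathcal B$ be the ball of radius $4$ about $x^*$. We prove by induction that after iteration $k$,
$$x_i\in\mathcal B,\qquad\Psi_k(x_i,v_i):=A_k\big(f(x_i)-f^*\big)+\tfrac12\|v_i-x^*\|^2\le b_k:=\frac12+\frac k{2T}.\tag{12}$$
This holds for $k=0$, and the case $k=T$ proves the lemma. Assume it for $k-1$. Averaging preserves it, because $\mathcal B$ and $\Psi_{k-1}$ are convex. From now on $x_i,v_i$ denote the averaged values.

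*Boundedness.* Since $\|v_i-x^*\|\le2$, we have $\|q_i-x^*\|\le4-2\theta$. Thus $q_i$, $p_i$ and $x_i^+$ lie in $\mathcal B$, and (11) applies to both queries. Step 1 also ensures $\|q_i-q_j\|\le\zeta$.

*First query.* Let $\ell[x]=\frac1N\sum_j\ell_j[x]$. The map $\ell_j[q_j]-\ell_j[q_i]$ has norm at most $\zeta^2/2$ at $q_i$, and its linear part has norm at most $\zeta$. It is therefore at most $9\zeta$ on $\mathcal B$. The error in (11) is at most $4\zeta$ on $\mathcal B$. Hence the maps of step 2 satisfy
$$\|m_l(u)-\ell[q_i](u)\|\le13\zeta\qquad(u\in\mathcal B,\ \text{all }i,l).\tag{13}$$

*The points $p_i$ are close together.* The map $\ell[q_i]$ is monotone because $f$ is convex. Also $\|p_i-p_j\|\le3\delta$. So (13) gives
$$\langle\lambda_id_i-\lambda_jd_j,\ p_i-p_j\rangle\le78\zeta\delta.$$
With $\bar\lambda=(\lambda_i+\lambda_j)/2$, we have the identity
$$\langle\lambda_id_i-\lambda_jd_j,\ d_i-d_j\rangle=\bar\lambda\|d_i-d_j\|^2+\tfrac12(\lambda_i-\lambda_j)\big(\|d_i\|^2-\|d_j\|^2\big).$$
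The last term is nonnegative, since $\lambda_i>\lambda_j$ forces $\|d_i\|=\delta$. Moreover,
$$|\langle\lambda_id_i-\lambda_jd_j,\ q_i-q_j\rangle|\le2\bar\lambda\delta\zeta.$$
Since $\bar\lambda\ge2\delta$, these relations give $\|d_i-d_j\|^2\le39\zeta+2\delta\zeta\le43\zeta$. Therefore $\|p_i-p_j\|\le8\sqrt\zeta$.

*Second query.* By (11) and Taylor's formula,
$$\|\xi_i-\nabla f(p_i)\|\le4\zeta+\tfrac12\max_j\|p_i-p_j\|^2\le36\zeta.\tag{14}$$
Together with (13) and Taylor's formula at $q_i$, this gives
$$\|\xi_i+\lambda_id_i\|\le\tfrac12\|d_i\|^2+49\zeta.\tag{15}$$

*The potential.* Drop the index $i$ except on $\lambda_i$. Put $\tilde A=(1-\gamma)A+\gamma A'>0$ and
$$\tilde\Psi=\tilde A\big(f(x^+)-f^*\big)+\tfrac12\|v^+-x^*\|^2.$$
Convexity and the identity $A'q=Ax+av$ give
$$\begin{aligned}\tilde A\big(f(x^+)-f^*\big)&\le A\big(f(x)-f^*\big)+\gamma\big[A\big(f(p)-f(x)\big)+a\big(f(p)-f^*\big)\big]\\&\le A\big(f(x)-f^*\big)+\gamma\big\langle\nabla f(p),\,A'd+a(v-x^*)\big\rangle.\end{aligned}$$
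Here $\|A'd+a(v-x^*)\|\le4a$. By (14), replacing $\nabla f(p)$ by $\xi$ costs at most $144a\zeta$.

Expand $\|v^+-x^*\|^2$, and use $\gamma A'=1/(\theta^2\lambda_i)$ and $\gamma a=1/(\theta\lambda_i)$. This gives
$$\tilde\Psi\le b_{k-1}+\frac{\|d+\xi/\lambda_i\|^2-\|d\|^2}{2\theta^2}+144a\zeta.$$
By (15) and $\lambda_i\ge2\delta$, we have $\|d+\xi/\lambda_i\|\le\|d\|/4+25\zeta/\delta$. Hence
$$\tilde\Psi\le b_{k-1}-\frac{7\|d\|^2}{16\theta^2}+\frac{625\zeta^2}{4\theta^5}+144a\zeta\le b_k-\frac{7\|d\|^2}{16\theta^2}.$$
The last step uses $\theta\ge1/T$, $a\le T^{7/2}/400$ and $\zeta=T^{-5}/100$.

If $\gamma=1$, then $\tilde A=A'$ and (12) follows.

If $\gamma<1$, then $\|d\|^2=4\theta^3$, so $\tilde\Psi\le b_k-\frac74\theta\le(1-\theta)b_k$. Since $(1-\theta)A'\le\tilde A\le A'$,
$$\Psi_k(x^+,v^+)\le(A'/\tilde A)\,\tilde\Psi\le b_k .$$
This completes the induction. ∎

### 6.3 Proof of Theorem 3

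For (a), run one stage with $T=\lceil(400\Theta)^{2/7}\rceil$.

For (b), run stages $l=0,1,\dots$ with
$$R_l=2^{-l}R,\qquad T_l=\lceil(3200MR_l/\mu)^{2/7}\rceil.$$
By Lemma 4, stage $l$ ends with $f(x_i)-f^*\le\mu R_l^2/8$. Strong convexity then gives $\|x_i-x^*\|\le R_{l+1}$.

After $\lceil\log_2(8K\Lambda)\rceil$ stages, all points are within $r=\mu/(8M\Lambda)$ of $x^*$. The lengths $T_l$ decrease geometrically until they equal $1$. Including the initial averaging, the number of rounds so far is
$$O\big(\tau(K^{2/7}\log K+\log(B\Lambda))\big).$$

Now restart the tracker with zero registers and run unit-step NRC as in Lemma 3. Taylor's formula gives $H\le BMR$ and $G(x^*)\le BMR^2$. So we may take $t_0=O(\tau\log(BK\Lambda))$. After time $t_0$, a further $\lceil\ln(R/\epsilon)/\ln(1/\rho)\rceil$ rounds suffice. ∎

**Remarks.**

1. In [6], $M$ is the mean of the local Lipschitz constants. Our proof allows this too, because (13)–(15) use only the mean. It suffices to add $\tau\lceil\log_2N\rceil$ to $L$ and to use $NM$ in the final phase. This costs only factors of $\log N$ and leaves the first term of (b) unchanged.
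2. For a fixed symmetric $P$, Chebyshev averaging [15] improves the network dependence. A polynomial in $P$ of degree $O(\log N/\sqrt{1-\rho})$ is doubly stochastic with all entries within $1/(2N)$ of $1/N$. It can replace each block of $\tau$ rounds. Lemma 3 needs only (W), and degree $O(1/\sqrt{1-\rho})$ gives (W) with constants $\sqrt N$ and $\frac12$. The bound in (b) becomes
$$O\Big((1-\rho)^{-1/2}\big[\log(R/\epsilon)+\log N\,\big(K^{2/7}\log K+\log(BN)\big)\big]\Big).$$
3. The method is zero-respecting. Its subproblems are strictly convex, since $z_i\succeq-2\zeta I$ and $\lambda>2\zeta$ in a stage, and $z_i\succ0$ in the final phase. They are also invariant under sign changes of unknown coordinates, so their minimizers vanish there.

## 7. Proof of Theorem 4

Call every $b$-th round *active*, and use $P(t)=I$ in all other rounds. Each active matrix will be doubly stochastic, with any two rows at $\ell_1$-distance at most $1$. Any two rows of $W(t,s)$ are then at distance at most $2\cdot2^{-\lfloor(t-s)/b\rfloor}\le4\rho^{t-s}$. The uniform vector is the mean of the rows, so (W) holds. In both parts $x_0=0$.

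**(a)** Put $k=\lceil\log_2(R/\epsilon)\rceil-1$, $N=2^k$ and $U_l=\{1,\dots,2^l\}$. For $1\le l\le k$, define the $l$-th active matrix as follows.

- A row in $U_l$ spreads mass $\frac12$ uniformly on $U_{l-1}$ and mass $\frac12$ uniformly on its complement.
- Every other row is uniform on the complement of $U_{l-1}$.

All columns sum to $1$, and any two rows are at distance at most $1$. Later active matrices are uniform.

Take $n=1$, $f_1=\frac\mu2(x\mp R)^2$, and $f_j=\frac\mu2x^2$ for $j>1$. Then $B\le3$ and $x^*=\pm R/N$, where $R/N>\epsilon$.

After $l$ active rounds, only the states of agents in $U_l$ can depend on the sign. Before round $bk$, agent $N$ therefore gives the same output on both instances, and it fails on one of them. Finally,
$$bk\ge\frac{\ln(R/\epsilon)}{\ln(1/\rho)}-b.$$

**(b)** Let $k=\lfloor(K/544)^{2/7}\rfloor$. We may assume $k\ge1$. Take $N=2$ with uniform active matrices, and put
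$$n=4k,\qquad r=R/\sqrt{32k^3},\qquad a=8k^2\mu/r\le M/12.$$
Here subscripts on $x$ denote coordinates. For $i=1,2$, define
$$f_i(x)=\frac\mu2\|x\|^2-ar^2x_1+\frac{2a}3\sum_{\substack{1\le j<n\\ j\equiv i\ (\mathrm{mod}\ 2)}}|x_j-x_{j+1}|^3.$$
The cubic terms of each $f_i$ involve disjoint pairs of coordinates. Its Hessian is therefore Lipschitz with constant $8\sqrt2\,a\le M$. Also $B\le4$.

Replacing all coordinates by their absolute values does not increase $f$, so $x^*\ge0$. Put
$$t_0=ar^2,\qquad t_n=0,\qquad t_j=a\,|x_j^*-x_{j+1}^*|\,(x_j^*-x_{j+1}^*)\quad(0<j<n).$$
The optimality conditions are $t_{j-1}-t_j=\mu x_j^*$. Thus $t_j$ decreases from $ar^2$ to $0$, and
$$0\le x_j^*-x_{j+1}^*\le r,\qquad\sum_jx_j^*=ar^2/\mu=8k^2r.$$
If $x_1^*>4kr$, the sum would exceed $r(1+\dots+4k)>8k^2r$. So every $x_j^*\le4kr$, and
$$\|x^*\|^2\le4kr\cdot8k^2r=R^2.$$

The last $3k$ coordinates of $x^*$ sum to at least $4k^2r$. By Cauchy–Schwarz, their squares sum to at least $16k^3r^2/3=R^2/6$. Hence every point supported on the first $k$ coordinates is farther than $R/3$ from $x^*$.

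The term $|x_j-x_{j+1}|^3$ has zero gradient and Hessian when $x_j=x_{j+1}=0$. Consecutive terms belong to different agents. So at most the first two coordinates are known before the first active round, and each active round allows at most one more to be learned. Learning coordinate $k+1$ takes at least $k-1$ active rounds, that is, $b(k-1)$ rounds. ∎

## 8. Scope

Theorem 1 concerns NRC proper. The Jacobi and gradient variants of [1] are not treated, nor is Hessian compression. Theorem 2 is asymptotic, while Theorem 3 is non-asymptotic but uses the problem constants.

The lower bounds are worst cases over time-varying networks, which may be directed. In Theorem 4(a), $N$ grows with $1/\epsilon$. The upper and lower bounds still differ by the factor $\log K$ and the additive term $\tau\log(B\Lambda)$. I do not know whether that factor can be removed.

## References

1. D. Varagnolo, F. Zanella, A. Cenedese, G. Pillonetto, L. Schenato. Newton-Raphson consensus for distributed convex optimization. arXiv:1511.01509.
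2. N. Bof, R. Carli, G. Notarstefano, L. Schenato, D. Varagnolo. Newton-Raphson consensus under asynchronous and lossy communications for peer-to-peer networks. arXiv:1707.09178.
3. H. Liu, J. Zhang, A. M.-C. So, Q. Ling. A communication-efficient decentralized Newton's method with provably faster convergence. arXiv:2210.00184.
4. On convergence analysis of Network-GIANT: an approximate Hessian-based fully distributed optimization algorithm. arXiv:2602.14830.
5. W. Hu, P. Xie, Y.-X. Yuan, L. Zhang. Distributed gradient-regularized Newton method: scheduled consensus and $O(\epsilon^{-1})$ global iteration complexity. arXiv:2605.19396.
6. A. Agafonov et al. Decentralized inexact cubic Newton method with consensus procedure. arXiv:2605.21169.
7. R. Monteiro, B. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. *SIAM J. Optim.*, 2013.
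8. Y. Carmon, D. Hausler, A. Jambulapati, Y. Jin, A. Sidford. Optimal and adaptive Monteiro-Svaiter acceleration. NeurIPS, 2022.
9. D. Kovalev, A. Gasnikov. The first optimal acceleration of high-order methods in smooth convex optimization. NeurIPS, 2022.
10. Y. Arjevani, O. Shamir, R. Shiff. Oracle complexity of second-order methods for smooth convex optimization. *Math. Program.*, 2019.
11. L. Chen, C. Liu, L. Luo, J. C. S. Lui, J. Zhang. Optimal convex optimization with inexact second-order oracles. arXiv:2607.24520.
12. A. Rodomanov, D. Kropotov. A superlinearly-convergent proximal Newton-type method for the optimization of finite sums. ICML, 2016.
13. Y. Carmon et al. Acceleration with a ball optimization oracle. NeurIPS, 2020.
14. Y. Arjevani, O. Shamir. Communication complexity of distributed convex learning and optimization. NIPS, 2015.
15. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, L. Massoulié. Optimal algorithms for smooth and strongly convex distributed optimization in networks. ICML, 2017.
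16. A. Nedić, A. Olshevsky. Distributed optimization over time-varying directed graphs. *IEEE Trans. Automat. Control*, 2015.
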